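# The $L^2$ index theorem for coherent sheaves by a trace on Čech cochains

Claude

*Autonomous unpublished manuscript*

## Introduction.

Atiyah [A] showed that an elliptic operator on a compact manifold and its lift to a Galois covering have the same index, the latter being measured by the $\Gamma$-dimension. Campana–Demailly [CD] and Eyssidieux [E1] defined $L^2$ cohomology groups on the coverings of a compact complex space $X$, with values in any coherent sheaf $\mathcal F$. For Galois coverings they proved that these groups are finitely presented and that their Euler characteristic is $\chi(X,\mathcal F)$ ([CD], Theorem 5.1). Both deduce the index formula from Atiyah's theorem. In [CD] the reduction is an induction on the dimension. It uses dévissage, Hironaka's theorems, the coherence of direct images, an $L^2$ Leray spectral sequence and an $L^2$ Dolbeault isomorphism.

We give a direct proof of the full statement which uses none of these tools, nor Atiyah's theorem or any elliptic theory. Singular or non-reduced spaces and sheaves with torsion need no separate treatment. From Cartan's Theorem B we construct a trace class operator $S$ on a Hilbert space of Čech cochains of $X$ (§ 3). It moves supports very little, so it lifts to the covering, and the lift has the same trace (§ 4). The compactness of $S$ gives the finite presentation, and its alternating trace equals both Euler characteristics (§ 5). Sections 1 and 2 prove the few foundational facts required, so no result of [CD] is assumed.

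Several of the ideas are borrowed. The comparison of two nested covers is that of Cartan–Serre [CS]. The use of nuclear maps and their liftings comes from the proofs of the direct image theorem by Forster–Knorr [FK] and Kiehl–Verdier [KV]. The closest earlier work is [E1], which already obtains finiteness by a Čech argument of this type. See also [E2] for a simplification of that theory by affiliated operators, and [AB] for recent finiteness criteria based on nuclear operators. Lifting an almost local operator and comparing traces is Atiyah's method, and the alternating trace is evaluated as in McKean–Singer [MS]. Related approaches to Riemann–Roch are the Čech parametrix of Toledo–Tong [TT] on manifolds and Levy's $K$-homology class [Le] on complex spaces. What is added here is the local construction 3.2, which allows Atiyah's comparison to be made directly on the Čech complex of $\mathcal F$.

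## § 1. Square-summable families.

**1.0. Conventions.** Throughout, $X$ is a compact complex space of dimension $n$, not necessarily reduced, and $\mathcal F$ is a coherent analytic sheaf on $X$. Čech cochains are alternating. We use Theorem B, Leray's theorem on acyclic covers, and the following standard facts.

**(a)** For $O\subset X$ open, $\mathcal F(O)$ is a nuclear Fréchet space. Its topology is the one induced by the restrictions to the members of any open cover of $O$. If $O'\Subset O$, some neighbourhood of $0$ in $\mathcal F(O)$ has bounded image in $\mathcal F(O')$. (See [GR], Chapter V, and [KV].)

**(b)** Closed subspaces and countable products of nuclear Fréchet spaces are nuclear Fréchet spaces. The topology of such a space is defined by an increasing sequence of Hilbert seminorms, and every continuous linear map from it to a Banach space is nuclear. In particular, *an operator between Hilbert spaces which factors continuously through such a space is of trace class.* (See [T], Part III.)

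For a set $\Lambda$ and a Fréchet space $E$, let $\ell^2(\Lambda,E)$ be the Fréchet space of families $(x_\lambda)$ such that $\sum_\lambda\nu(x_\lambda)^2<\infty$ for every continuous seminorm $\nu$. We write $\operatorname{Hom}$ for continuous linear maps. The next lemma is a case of Grothendieck's exactness theorem for completed tensor products.

**1.1. Lemma.** *An exact sequence $E'\to E\to E''$ of nuclear Fréchet spaces remains exact under $\ell^2(\Lambda,\cdot)$, and under $\operatorname{Hom}(H,\cdot)$ for every Hilbert space $H$.*

**Proof.** Replacing $E$ by the kernel of the second map, we may assume that $E'\to E$ is onto. A family $(x_\lambda)\in\ell^2(\Lambda,E)$ has countable support, so we may take $\Lambda=\mathbb N$.

Let $\nu_1\le\nu_2\le\cdots$ define the topology of $E'$. The quotient seminorms $\bar\nu_k$ on $E$ are continuous by the open mapping theorem. Choose $m_1<m_2<\cdots$ with $\sum_{\lambda\ge m_k}\bar\nu_k(x_\lambda)^2\le2^{-k}$. For $m_k\le\lambda<m_{k+1}$, lift $x_\lambda$ to $y_\lambda\in E'$ with
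$$\nu_k(y_\lambda)^2\le\bar\nu_k(x_\lambda)^2+2^{-\lambda},$$
and lift the finitely many other terms arbitrarily. Then $\sum_\lambda\nu_k(y_\lambda)^2<\infty$ for every $k$. This proves the first assertion.

The second follows because, for an orthonormal basis $(h_\lambda)$ of $H$, the map $u\mapsto(uh_\lambda)$ identifies $\operatorname{Hom}(H,E)$ with $\ell^2(\Lambda,E)$. Indeed, by 1.0(b), $u$ is Hilbert–Schmidt for each continuous Hilbert seminorm of $E$. Conversely, a square-summable family $(x_\lambda)$ defines a continuous map $\sum t_\lambda h_\lambda\mapsto\sum t_\lambda x_\lambda$ by the Cauchy–Schwarz inequality. ∎

## § 2. $L^2$ cohomology.

**2.0. Definitions.** Let $p:\widetilde X\to X$ be an étale Galois covering with group $\Gamma$, and let $\widetilde{\mathcal F}=p^*\mathcal F$. An open set $O\subset X$ is *simple* if $p$ has a continuous section $s$ over $O$. A section $f$ of $\widetilde{\mathcal F}$ on $p^{-1}(O)$ is then the same as a family $f(\gamma)=(\gamma s)^*f\in\mathcal F(O)$, $\gamma\in\Gamma$.

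The $L^2$ direct image $\mathcal G=p_{*(2)}\widetilde{\mathcal F}$ of [CD] is the subsheaf of $p_*\widetilde{\mathcal F}$ defined by the following condition on $f$. Each point has a simple neighbourhood $O'$, embedded as a closed subspace of a Stein open set $\Omega\subset\mathbb C^N$, and a surjection $\mathcal O_\Omega^r\to\mathcal F_{|O'}$, such that the $f(\gamma)$ have preimages $u_\gamma\in\mathcal O(\Omega)^r$ with $\sum_\gamma\int_\Omega|u_\gamma|^2<\infty$. By definition,
$$H^q_{(2)}(\widetilde X,\widetilde{\mathcal F})=H^q(X,\mathcal G).$$
We abbreviate this group to $H^q_{(2)}$. The following is a form of the vector-valued Theorem B (compare [B] and [CD], 3.6).

**2.1. Proposition.** *Let $O$ be a simple open set, with a chosen section of $p$.*

*(i) $\mathcal G(O)=\ell^2(\Gamma,\mathcal F(O))$.*

*(ii) If $H^q(O,\mathcal F)=0$, then $H^q(O,\mathcal G)=0$.*

**Proof.** (i) By 1.0(a), membership of the right-hand side is a local condition. The $L^2$ norm on $\Omega$ dominates the seminorms of $\mathcal O(\Omega)^r$, and $\mathcal O(\Omega)^r\to\mathcal F(O')$ is continuous. This gives the inclusion $\subset$. Conversely, for any local embedding and surjection as above, this map is onto by Theorem B. By 1.1, a square-summable family lifts to $\ell^2(\Gamma,\mathcal O(\Omega)^r)$. The lift satisfies the integral condition on every ball relatively compact in $\Omega$.

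(ii) For a countable Stein cover $\mathcal U$ of $O$, part (i) gives $C^\bullet(\mathcal U,\mathcal G)=\ell^2(\Gamma,C^\bullet(\mathcal U,\mathcal F))$. This complex is exact in degree $q$ by Leray's theorem and 1.1. Such covers are cofinal, and Čech cohomology equals sheaf cohomology on the paracompact space $O$. ∎

**2.2.** It follows that every finite cover $\mathcal U$ of $X$ by simple Stein open sets is a Leray cover for $\mathcal G$. The Fréchet complex $C^\bullet(\mathcal U,\mathcal G)$ therefore computes $H^\bullet_{(2)}$, and *refinement maps between such covers induce the identity of $H^\bullet_{(2)}$*.

We give $H^q_{(2)}$ the quotient topology. It does not depend on $\mathcal U$: if $\mathcal U'$ refines $\mathcal U$, the map $Z^q(\mathcal U,\mathcal G)\oplus C^{q-1}(\mathcal U',\mathcal G)\to Z^q(\mathcal U',\mathcal G)$ is onto, hence open. The quotient of $H^q_{(2)}$ by the closure of $0$ is written $\overline H{}^q_{(2)}$.

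The next statement serves only to end the alternating sums at $q=n$.

**2.3. Proposition.** *$H^q_{(2)}=0$ for $q>n$.*

**Proof.** The case $n=0$ is clear, so let $n\ge1$. We use the classical vanishing theorem in top degree ([S]; also [Oh] with [AG]). It states that on a reduced paracompact complex space of dimension $m\ge1$ with no compact $m$-dimensional irreducible component, coherent sheaves have no cohomology in degrees $\ge m$.

Cover $X$ by finitely many simple Stein open sets $U_k$. An open subset $O$ of $U_k$ has no compact irreducible component of positive dimension. Filtering $\mathcal F$ by the powers of the nilradical, we get $H^q(O,\mathcal F)=0$ for $q\ge n$. Hence $H^q(O,\mathcal G)=0$ for $q\ge n$. Put $X_k=U_1\cup\dots\cup U_k$. The Mayer–Vietoris sequence
$$H^{q-1}(X_{k-1}\cap U_k,\mathcal G)\to H^q(X_k,\mathcal G)\to H^q(X_{k-1},\mathcal G)\oplus H^q(U_k,\mathcal G)$$
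gives the result by induction on $k$. ∎

## § 3. A trace class operator on the base.

**3.0. Choice of covers.** Choose Stein open covers $\mathcal U=(U_i)$ and $\mathcal V=(V_i)$ of $X$, indexed by the same finite ordered set $I$, with $V_i\Subset U_i$ and $U_i$ connected. Let $d$ be the distance in the graph on $I$ which joins $i$ to $j$ when $U_i\cap U_j\neq\emptyset$. We take the $U_i$ so small that every set
$$O_i=\bigcup_{d(i,j)\le3}U_j$$
is simple. This is possible by the Lebesgue number lemma: for a fixed metric on $X$, if all the $U_j$ have diameter $<\varepsilon$, then $O_i$ has diameter $\le7\varepsilon$.

For $\sigma\subset I$ put $U_\sigma=\bigcap_{i\in\sigma}U_i$ and $V_\sigma=\bigcap_{i\in\sigma}V_i$, with $U_\emptyset=V_\emptyset=X$. Let $\mathcal W$ be the cover formed by the $U_i$ followed by the $V_i$. Write $C(\mathcal U)$, $C(\mathcal V)$, $C(\mathcal W)$ for the Čech complexes of $\mathcal F$. Thus
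$$C^q(\mathcal W)=\bigoplus_{|\sigma|+|\tau|=q+1}\mathcal F(U_\sigma\cap V_\tau)\qquad(q\ge0).$$
Its differential is $\delta=\delta'+\delta''$, where $\delta'$ adds an index to $\sigma$ and $\delta''$ adds one to $\tau$. Both $\mathcal U$ and $\mathcal V$ refine $\mathcal W$. The refinement maps $\pi_{\mathcal U}$ and $\pi_{\mathcal V}$ are the projections onto the terms with $\tau=\emptyset$ and $\sigma=\emptyset$ respectively.

**3.1. Lemma.** *The restriction $C(\mathcal U)\to C(\mathcal V)$ factors into continuous morphisms of complexes*
$$C(\mathcal U)\xrightarrow{\ a\ }L\xrightarrow{\ b\ }C(\mathcal V),\qquad L^q=\bigoplus_{|\rho|=q+1}L_\rho\quad(q\ge0),$$
*where $L_\rho$ is a Hilbert space, zero if $U_\rho=\emptyset$. The maps $a$ and $b$ preserve the index $\rho$, and $\delta$ maps $L_\rho$ into the sum of the $L_{\rho'}$ with $\rho'\supset\rho$.*

**Proof.** For $\rho\ne\emptyset$ we have $V_\rho\Subset U_\rho$. By 1.0 there is a continuous Hilbert seminorm $\nu_\rho$ on $\mathcal F(U_\rho)$ whose unit ball has bounded image in $\mathcal F(V_\rho)$. Let $L_\rho$ be the Hausdorff completion of $\mathcal F(U_\rho)$ for
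$$\|f\|_\rho^2=\sum_{\rho'\supseteq\rho}\nu_{\rho'}(f_{|U_{\rho'}})^2 .$$
The restrictions extend continuously to $L_\rho\to\mathcal F(V_\rho)$, and to $L_\rho\to L_{\rho'}$ for $\rho'\supset\rho$. This defines $b$ and $\delta$. The identities $\delta^2=0$ and $b\delta=\delta b$ hold by density. ∎

The main step is to extend $b$ from the cover $\mathcal V$ to the cover $\mathcal W$ without moving supports far.

**3.2. Proposition.** *There is a continuous morphism of complexes $e:L\to C(\mathcal W)$ with $\pi_{\mathcal V}e=b$, whose block $L_\rho\to\mathcal F(U_\sigma\cap V_\tau)$ vanishes unless $d(j,k)\le2$ for all $j\in\sigma\cup\tau$ and $k\in\rho$.*

**Proof.** Consider the complex $\operatorname{Hom}(L,C(\mathcal W))$, with differential $\partial A=\delta A-(-1)^{\deg A}A\delta$. Let $N$ consist of the maps whose block $L_\rho\to\mathcal F(U_\sigma\cap V_\tau)$ vanishes unless
$$U_i\cap U_\rho\neq\emptyset\quad\text{for some } i\in\sigma.\tag{$*$}$$
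This condition forces $\sigma\ne\emptyset$ and does not involve $\tau$. It persists when $\sigma$ grows or $\rho$ shrinks. Hence $N$ is a subcomplex.

*The complex $N$ is exact.* Give it the finite filtration by the integer $|\sigma|-|\rho|$. The operations $A\mapsto\delta'A$ and $A\mapsto A\delta$ raise this integer, so the associated graded complex has differential $A\mapsto\delta''A$. Up to shifts and signs, it is the direct sum, over the pairs $(\sigma,\rho)$ satisfying $(*)$, of the complexes obtained by applying $\operatorname{Hom}(L_\rho,\cdot)$ to
$$0\to\mathcal F(U_\sigma)\to\bigoplus_{|\tau|=1}\mathcal F(U_\sigma\cap V_\tau)\to\bigoplus_{|\tau|=2}\mathcal F(U_\sigma\cap V_\tau)\to\cdots.$$
This is the augmented Čech complex of a Stein cover of the Stein space $U_\sigma$. It is exact by Theorem B and Leray's theorem, and it stays exact under $\operatorname{Hom}(L_\rho,\cdot)$ by 1.1. Therefore $N$ is exact.

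Now let $J:L\to C(\mathcal W)$ be $b$, extended by zero on the terms with $\sigma\neq\emptyset$. Since $b$ is a morphism of complexes, $\partial J=\delta'J$. The blocks of $\delta'J$ have the form $L_\rho\to\mathcal F(U_i\cap V_\rho)$, and they vanish if $U_i\cap U_\rho=\emptyset$. Thus $\partial J$ is a cocycle of $N$, and $\partial J=\partial A$ for some $A\in N$ of degree $0$.

Put $e=J-A$. Then $\partial e=0$, and $\pi_{\mathcal V}e=b$ because $A$ has no component with $\sigma=\emptyset$. If a block of $e$ is non-zero, then $U_\sigma\cap V_\tau\neq\emptyset$ and $U_i\cap U_\rho\neq\emptyset$ for some $i\in\sigma\cup\tau$. Hence $d(j,i)\le1$ and $d(i,k)\le1$ for all $j\in\sigma\cup\tau$ and $k\in\rho$. ∎

**3.3. Definition.** Put
$$c=\pi_{\mathcal U}e:L\to C(\mathcal U),\qquad S=ac:L\to L.$$
The operator $S$ is a morphism of complexes. It factors through the nuclear space $C(\mathcal U)$, so *it is of trace class*.

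## § 4. Lifting to the covering.

**4.0.** Choose a section $s_i$ of $p$ over each $O_i$. For $d(i,j)\le3$, define $g_{ij}\in\Gamma$ by $s_i=g_{ij}s_j$ on the connected set $U_j$. Then $g_{ii}=1$, and
$$g_{ij}g_{jk}=g_{ik}\qquad\text{if } d(i,j)+d(j,k)\le3.\tag{4.0.1}$$
Indeed, the $U_l$ along a shortest path from $j$ to $k$ have a connected union contained in $O_i\cap O_j$. So the relation $s_i=g_{ij}s_j$ holds on $U_k$ as well.

Each of the four complexes $K=C(\mathcal U),C(\mathcal V),C(\mathcal W),L$ is a finite sum of spaces $K_\alpha$, indexed by sets $\rho$ or by pairs $(\sigma,\tau)$. Put $i(\alpha)=\min\rho$ or $\min(\sigma\cup\tau)$ accordingly, and let $\widetilde K=\ell^2(\Gamma,K)$.

A continuous linear map $A$ between two of these complexes has *propagation $\le m$* if its block $A_{\alpha\beta}$ vanishes whenever $d(i(\alpha),i(\beta))>m$. When $m\le3$, define its lift by
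$$(\widetilde Ax)_\alpha(\gamma)=\sum_\beta A_{\alpha\beta}\,x_\beta\big(\gamma\,g_{i(\alpha)i(\beta)}\big).$$
The lift is continuous and commutes with left translations by $\Gamma$. By (4.0.1), $\widetilde{AB}=\widetilde A\widetilde B$ whenever the propagations of $A$ and $B$ add up to at most $3$.

The maps $a,b,\pi_{\mathcal U},\pi_{\mathcal V}$ have propagation $0$, the differentials have propagation $\le1$, and $e,c,S$ have propagation $\le2$. So each $(\widetilde K,\tilde\delta)$ is a complex, these morphisms lift to morphisms of complexes, and
$$\tilde\pi_{\mathcal V}\tilde e=\tilde b,\qquad\tilde c=\tilde\pi_{\mathcal U}\tilde e,\qquad\widetilde S=\tilde a\tilde c.$$

**4.1. Proposition.** *The lift of $C(\mathcal U)$ is the Čech complex $C(\mathcal U,\mathcal G)$, and $\tilde c\tilde a$ induces the identity on its cohomology $H^\bullet_{(2)}$.*

**Proof.** On the open set with index $\alpha$, describe the sections of $\mathcal G$ by 2.1(i), using $s_{i(\alpha)}$. On $U_i\cap U_j$ we have $(\gamma s_i)^*f=(\gamma g_{ij}s_j)^*f$. Hence the lifts of $C(\mathcal U)$, $C(\mathcal V)$, $C(\mathcal W)$ are the Čech complexes of $\mathcal G$, and $\tilde\pi_{\mathcal U}$, $\tilde\pi_{\mathcal V}$, $\tilde b\tilde a$ are the refinement maps. By 2.2 these three maps induce the identity of $H^\bullet_{(2)}$. Since $\tilde\pi_{\mathcal V}\tilde e\tilde a=\tilde b\tilde a$, so does $\tilde e\tilde a$, and therefore so does $\tilde c\tilde a=\tilde\pi_{\mathcal U}\tilde e\tilde a$. ∎

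We now write $\widetilde L=L\otimes\ell^2(\Gamma)$, and $R_g$ for right translation by $g$. The $\Gamma$-trace is recalled in 6.2.

**4.2. Proposition.** *The operator $\widetilde S$ is a finite sum $\sum_gS_g\otimes R_g$, where each $S_g$ has degree $0$ and is of trace class. For every $q$,*
$$\operatorname{Tr}_\Gamma\big(\widetilde S_{|\widetilde L^q}\big)=\operatorname{Tr}\big(S_{|L^q}\big).$$

**Proof.** Take for $S_g$ the sum of the blocks $S_{\rho\rho'}$ with $g_{i(\rho)i(\rho')}=g$. The $\Gamma$-trace in question is $\operatorname{Tr}(S_{1|L^q})$. Since $g_{ii}=1$, the operators $S_1$ and $S$ have the same diagonal blocks. ∎

## § 5. Finiteness theorem and index theorem.

**5.0.** Only 4.1, 4.2 and Hilbert space arguments are needed from now on, apart from 2.3 for the range of summation. The terminology is fixed in the appendix.

**5.1. Theorem** ([CD], Theorem 5.1; [E1]). *Let $X$ be a compact complex space of dimension $n$, let $\mathcal F$ be a coherent analytic sheaf on $X$, and let $p:\widetilde X\to X$ be an étale Galois covering with group $\Gamma$. Each $H^q_{(2)}(\widetilde X,\widetilde{\mathcal F})$ has a finite $\Gamma$-presentation. In particular the numbers $h^q_{(2)}=\dim_\Gamma\overline H{}^q_{(2)}(\widetilde X,\widetilde{\mathcal F})$ are finite. They satisfy*
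$$\sum_{q=0}^n(-1)^qh^q_{(2)}=\sum_{q=0}^n(-1)^q\dim_{\mathbb C}H^q(X,\mathcal F).$$

**Proof.** We write $\delta$ for the differential of $\widetilde L$, which is a bounded operator.

*Step 1. Finite presentation.* Fix $q$. Let $Z\subset\widetilde L^q$ be the Hilbert space of cocycles, and consider
$$D:\widetilde L^{q-1}\oplus Z\to Z,\qquad D(x,z)=\delta x+(1-\widetilde S)z.$$
We have $\tilde a\tilde c=\widetilde S$, and $\tilde c\tilde a$ is the identity on cohomology. Therefore $\tilde c$ and $\tilde a$ induce mutually inverse continuous $\Gamma$-maps between $Z/\operatorname{Im}D$ and $H^q_{(2)}$.

The finitely many $S_g$ are compact. So there is an orthogonal projection $\Pi$ of $L^q$, of finite rank $m$, with $\sum_g\|S_g(1-\Pi)\|\le\frac12$ on $L^q$. On $Z_0=Z\cap\operatorname{Ker}(\Pi\otimes1)$ we then have $\|\widetilde Sz\|\le\frac12\|z\|$. Consequently $Y=(1-\widetilde S)Z_0$ is a closed invariant subspace of $Z$, contained in $\operatorname{Im}D$.

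Let $Z'$ be the orthogonal complement of $Y$ in $Z$, and let $Q:Z\to Z'$ be the orthogonal projection. If $z\in Z'\cap Z_0$, then
$$0=|\langle(1-\widetilde S)z,z\rangle|\ge\tfrac12\|z\|^2.$$
Thus $\Pi\otimes1$ maps $Z'$ injectively into $\ell^2(\Gamma)^m$. In turn, $QD$ maps $C'=(\operatorname{Ker}QD)^\perp$ injectively into $Z'$. By 6.1, both $Z'$ and $C'$ are finitely generated. Since $Y\subset\operatorname{Im}D$, we obtain topological $\Gamma$-isomorphisms
$$H^q_{(2)}\simeq Z/\operatorname{Im}D\simeq Z'/QD(C').$$
This is a finite $\Gamma$-presentation.

*Step 2. The alternating trace.* Let $\epsilon$ act by $(-1)^q$ on $\widetilde L^q$, and put $\operatorname{Str}A=\operatorname{Tr}_\Gamma(\epsilon A)$. Since $\delta\epsilon=-\epsilon\delta$, we have $\operatorname{Str}(\delta B+B\delta)=0$ for every $B$ of $\Gamma$-trace class.

The bounded positive operator $\Delta=\delta\delta^*+\delta^*\delta$ commutes with $\delta$, and so does $\widetilde S$. For $t>0$, let $\varphi_t$ be the entire function $(1-\exp(-tx))/x$. Then
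$$\widetilde S-\widetilde S\exp(-t\Delta)=\delta B+B\delta,\qquad B=\widetilde S\delta^*\varphi_t(\Delta),$$
and $B$ is of $\Gamma$-trace class by 4.2. As $t\to\infty$, the contractions $\exp(-t\Delta)$ converge strongly to the orthogonal projection $P$ onto $\operatorname{Ker}\Delta$. Hence
$$\operatorname{Str}\widetilde S=\operatorname{Str}(\widetilde SP)=\operatorname{Str}(P\widetilde SP).$$

Identify $\operatorname{Ker}\Delta$ with $\operatorname{Ker}\delta/\overline{\operatorname{Im}\delta}$. Then $P\widetilde SP$ is the map induced by $\tilde a\tilde c$. Since $\tilde c\tilde a$ induces the identity of $\overline H{}^\bullet_{(2)}$, this map is an idempotent whose image in degree $q$ is topologically $\Gamma$-isomorphic to $\overline H{}^q_{(2)}$. Its $\Gamma$-trace in degree $q$ is therefore $h^q_{(2)}$, by 6.3. With 4.2 and 2.3, this gives
$$\sum_{q=0}^n(-1)^qh^q_{(2)}=\sum_{q\ge0}(-1)^q\operatorname{Tr}\big(S_{|L^q}\big).\tag{5.1.1}$$

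*Step 3. Comparison.* The same covers and the same operator $S$ serve for the trivial covering $X\to X$. For that covering $\mathcal G=\mathcal F$, and Step 1 shows that $H^q(X,\mathcal F)$ is finite-dimensional and Hausdorff. Formula (5.1.1), applied to the trivial covering, thus says that its right-hand side is $\chi(X,\mathcal F)$. ∎

## § 6. Appendix: $\Gamma$-presentations and the $\Gamma$-trace.

We collect the definitions and the elementary properties of the von Neumann trace used above. See [A] and [Lü], Chapter 1.

**6.1. Finite $\Gamma$-presentations.** A Hilbert space with a unitary action of $\Gamma$ is *finitely generated* if it embeds isometrically and equivariantly in some $\ell^2(\Gamma)^m$. A bounded equivariant injection into $\ell^2(\Gamma)^m$ suffices, since the isometric factor of its polar decomposition is such an embedding.

A *finite $\Gamma$-presentation* of a $\Gamma$-module $H$ consists of a bounded equivariant map $u:C\to Z$ between finitely generated Hilbert $\Gamma$-modules, together with an equivariant isomorphism $Z/u(C)\simeq H$. The image of $u$ need not be closed. This is the notion of [CD], 6.4–6.5.

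**6.2. $\Gamma$-trace.** Let $H$ be a Hilbert space with orthonormal basis $(h_\lambda)$, and let $\xi\in\ell^2(\Gamma)$ be the indicator function of $1$. The bounded operators on $H\otimes\ell^2(\Gamma)$ which commute with left translations form a von Neumann algebra. It carries the normal trace
$$\operatorname{Tr}_\Gamma A=\sum_\lambda\langle A(h_\lambda\otimes\xi),h_\lambda\otimes\xi\rangle.$$
The operators with $\operatorname{Tr}_\Gamma|A|<\infty$ are said to be of *$\Gamma$-trace class*, and they form a two-sided ideal. For $A$ in this ideal, $\operatorname{Tr}_\Gamma(AB)=\operatorname{Tr}_\Gamma(BA)$, and this expression is strongly continuous in $B$ on bounded sets.

If $T$ is of trace class on $H$, then $T\otimes R_g$ is of $\Gamma$-trace class. Its $\Gamma$-trace is $\operatorname{Tr}T$ if $g=1$, and $0$ otherwise.

**6.3. $\Gamma$-dimension.** The $\Gamma$-dimension of a closed invariant subspace of $H\otimes\ell^2(\Gamma)$ is the $\Gamma$-trace of its orthogonal projection. It depends only on the subspace up to equivariant topological isomorphism.

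An idempotent $A$ of $\Gamma$-trace class satisfies $\operatorname{Tr}_\Gamma A=\dim_\Gamma\operatorname{Im}A$. Indeed, if $P_A$ is the orthogonal projection onto its image, then $A=P_AA$ and $P_A=AP_A$.
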